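\documentclass[a4paper,11pt]{article}
\usepackage{jcappub}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{Binding and Fragmentation of Affleck-Dine Condensates With Non-minimal Gravitational Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The coupling $\xi|\Phi|^2{\cal R}$ has been proposed as a way to form Q-balls from an Affleck-Dine (AD) condensate with non-negative $K$ parameter, provided that $\xi>0$. We study this mechanism analytically, keeping the curved field space of the Einstein frame and the gravity of the condensate. For all $\xi>0$ and $K\geq0$, the binding energy of a spherical Q-ball is less than $3/25$ of the Newtonian energy of its rest-mass density. This constant is optimal among spherical configurations. At large $|\xi|$, the perturbations of a circular condensate outgrow those of dust by a factor of at most $1.23$. In contrast, we prove that on every charged non-circular orbit, with $|\xi\Phi|$ fixed and $K$ below a positive threshold, the linearized Einstein-scalar equations amplify perturbations by a factor exponentially large in $|\xi|$. This holds for both signs of $\xi$. The fast instability is therefore controlled by the ellipticity of the orbit. Its growth rate and a condition for fragmentation are given in closed form at small amplitude.}

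\begin{document}
\maketitle
\flushbottom

\section{Introduction}

The origin of the baryon asymmetry is a basic open question in cosmology. Supersymmetric theories offer an answer through the Affleck-Dine (AD) mechanism~\cite{AD}, in which a complex scalar along a flat direction is set into rotation and stores the baryon number. The rotating condensate need not stay homogeneous. It can break up into Q-balls~\cite{Coleman,KS,EM,KK} and emit gravitational waves (GWs) in the process~\cite{KM}. In gravity mediation the mass of the AD field runs logarithmically with a coefficient $K$, and Q-balls require $K<0$.

Wang and Wang~\cite{WW} added the coupling $\xi|\Phi|^2{\cal R}$ to this picture. Their lattice simulations at $\xi=10$ produced lumps for $K=0$ and $K=0.001$. They concluded that $\xi>0$ allows Q-ball formation with $K\geq0$, and that $\xi<0$ does not. Flat-space Q-balls with the exact non-canonical kinetic term were later constructed in the Palatini formulation~\cite{LM} and in attractor models~\cite{SALM}. Non-minimally coupled boson stars go back to~\cite{BG}, and the non-relativistic interactions induced by $\xi$ have been studied for wave dark matter~\cite{Ji,ZL,CZ}. Self-resonance at large $|\xi|$ is known from preheating with a quartic potential~\cite{TB,Ema}.

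The stability of a homogeneous condensate is often decided by its adiabatic sound speed~\cite{JK}. Hertzberg et al.~\cite{Hertzberg} developed this criterion for radial and circular motion, together with a second criterion for isocurvature modes. A generic AD orbit is neither radial nor circular. Elliptical orbits of a minimally coupled field were considered, for example, in~\cite{EM2,Tsumagari}.

Here we treat the model of~\cite{WW}, in the metric formulation, for orbits of any ellipticity. As far as we know, the following results are new.
\begin{itemize}
\item For $K\geq0$, the Q-ball binding energy obeys a sharp bound in terms of the Newtonian energy, uniformly in $\xi$. See eq.~(\ref{sharp}).
\item A circular condensate with $K\geq0$ grows essentially no faster than dust, however large $\xi$ is. See eq.~(\ref{dust}).
\item Every charged non-circular condensate with $0\leq K<K_*$ has an instability much faster than the expansion when $|\xi|$ is large, including $\xi<0$. See eqs.~(\ref{negative}) and (\ref{gain}).
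\end{itemize}
Thus $\xi>0$ is neither sufficient nor necessary for rapid growth of inhomogeneities.

In Sec~\ref{sec2} we obtain the exact Einstein frame action and bound the binding energy. In Sec~\ref{sec3} we analyze the perturbations of circular and elliptical condensates. We conclude in Sec~\ref{sec4}. Throughout, the reduced Planck mass is set to one and the signature is $(-+++)$.

\section{The non-minimally coupled AD field and its Q-balls}\label{sec2}

\subsection{Exact action in the Einstein frame}

With $\Phi=Re^{i\Theta}/\sqrt2$, the Jordan frame action is
\be
S=\int d^4x\sqrt{-g}\left[\frac12(1+\xi R^2){\cal R}-\frac12(\partial R)^2-\frac12R^2(\partial\Theta)^2-\frac12\mu^2(R)R^2\right],
\ee
where
\be\label{mass}
\mu^2(R)=m^2\left[1+K\ln(6\xi^2R^2)\right].
\ee
This is the running mass of~\cite{WW} with a different reference scale, which does not affect the sign of $K$. We omit the non-renormalizable terms. They fix the initial orbit and then redshift away. For $K>0$ the logarithm must be cut off at very small $R$ if the origin is to be the vacuum. We assume that $\mu$ levels off there, smoothly and monotonically, to a vacuum mass $m_0>0$. Hence $\mu\geq m_0$ whenever $K\geq0$. The condensate orbits considered below lie in the range where (\ref{mass}) holds.

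Let $\Omega^2=1+\xi R^2>0$. The Weyl transformation $g_{\mu\nu}\to\Omega^2g_{\mu\nu}$ gives the kinetic terms $(\Omega^2+6\xi^2R^2)\Omega^{-4}(\partial R)^2$ and $R^2\Omega^{-2}(\partial\Theta)^2$. We use the variables
\be
f=R/\Omega,\qquad z=\xi f^2=1-\Omega^{-2}<1 .
\ee
Since $df=dR/\Omega^3$, the Einstein frame Lagrangian is exactly
\be\label{L}
{\cal L}=\frac12{\cal R}-\frac12G(\partial f)^2-\frac12f^2(\partial\Theta)^2-U,\qquad
G=\frac{1+6\xi^2f^2}{(1-z)^2},\qquad U=\frac12\mu^2f^2(1-z).
\ee

The field space has Gaussian curvature $\partial_fG/(2fG^2)$, which equals $2\xi(1+3\xi)$ at the origin. The modulus and the phase therefore cannot both be made canonical~\cite{Kaiser,LM}. Ref.~\cite{WW} uses a flat kinetic term, and the difference is important. At $K=0$, the quartic term in the canonical modulus $\chi$, defined by $d\chi=\sqrt G\,df$, is $-\frac12m^2(2\xi^2+5\xi/3)\chi^4$. In a flat field space all of it acts on a circular orbit. By (\ref{L}), a circular orbit feels only $-\frac12m^2\xi f^4$, which is about 22 times smaller at $\xi=10$. The term of order $\xi^2$ acts only when the modulus varies.

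\subsection{A sharp bound on the binding energy}

In this subsection $K\geq0$ and spacetime is flat. The charge is $Q=\int f^2\dot\Theta\,d^3x$. From $\frac12\dot\Theta^2-m_0|\dot\Theta|\geq-\frac12m_0^2$ and $\mu\geq m_0$, the energy $E$ of any smooth localized configuration obeys
\be\label{bind0}
m_0|Q|-E\leq\int d^3x\left[\frac12\xi m_0^2f^4-\frac12G|\nabla f|^2\right].
\ee
For $\xi<0$ the right side is negative, and there is no bound state.

For $\xi>0$, Q-ball solutions do exist. With $\Theta=\omega t$, the profile solves $-\nabla^2\chi=F(\chi)$, where $F=-\partial_\chi(U-\frac12\omega^2f^2)$. By the theorem of Berestycki and Lions~\cite{BL}, there is a positive, spherical, exponentially decaying solution if $F$ is odd and smooth, $F'(0)<0$, $\limsup_{\chi\to\infty}F/\chi^5\leq0$, and $\int_0^\chi F>0$ for some $\chi$. These conditions hold for every $0<\omega<m_0$, since $F$ and $U/f^2$ tend to zero at large field. This is the metric counterpart of the solutions in~\cite{LM}.

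We now compare their binding with gravity. Define the rest-mass density and the magnitude of its Newtonian energy by
\be
\sigma=m_0^2f^2,\qquad W=\frac1{16\pi}\int\frac{\sigma({\bf x})\sigma({\bf x}')}{|{\bf x}-{\bf x}'|}\,d^3x\,d^3x'=\frac14\int\sigma(-\nabla^2)^{-1}\sigma\,d^3x .
\ee
Put $\ell^2=\xi/m_0^2$. Using $G\geq1+6\xi^2f^2$ in (\ref{bind0}), we find
\be\label{bind1}
m_0|Q|-E<{\cal B}\equiv\int d^3x\left[\frac12\ell^2\sigma^2-\frac34\ell^4|\nabla\sigma|^2\right].
\ee
In Fourier space the kernel of ${\cal B}$ is that of $W$ multiplied by $2q-3q^2$, where $q=\ell^2k^2$. This factor is at most $1/3$. Without any symmetry assumption, then,
\be\label{third}
m_0|Q|-E<W/3 .
\ee

For spherical configurations we can also exploit $\sigma\geq0$. Choose the unit of length so that $\ell^2=1/15$, and set
\be
v(r)=r\sigma(r)\geq0,\qquad y(r)=\int_r^\infty v(r')\,dr' .
\ee
Then $\int r^2\sigma'^2dr=\int v'^2dr$. Also $r(-\nabla^2)^{-1}\sigma=\int\min(r,r')v(r')dr'$, which gives $W=\pi\int y^2dr$. Hence
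\be\label{form}
\frac3{25}W-{\cal B}=\frac{\pi}{75}\int_0^\infty\left(v'^2-10v^2+9y^2\right)dr .
\ee
We may assume $y>0$ everywhere, since a small exponential tail can be added to $\sigma$ and removed at the end. We complete a square, as in the classical proof of the Hardy-Littlewood inequality~\cite{HLP}, but with a nonlinear term. Using $y'=-v$, one checks the identity
\be\label{square}
v'^2-10v^2+9y^2=\left(v'-3y+\frac{2v^2}{3y}\right)^2+\frac d{dr}\left(6yv-\frac{4v^3}{9y}\right).
\ee
The boundary term vanishes at $r=0$, where $v=0$. At infinity $yv\to0$. Moreover $\liminf v^3/y=0$: otherwise $(y^{2/3})'=-\frac23(v^3/y)^{1/3}$ would stay below a negative constant, and $y$ would reach zero at a finite radius. The integral (\ref{form}) is therefore non-negative, and
\be\label{sharp}
\boxed{\;m_0|Q|-E<\frac3{25}\,W\;}
\ee
for every spherical configuration, every $\xi>0$ and every $K\geq0$.

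The constant cannot be lowered. The square in (\ref{square}) vanishes for $y\propto\cos^3r$ on $r\leq\pi/2$. This corresponds to $\sigma\propto\sin r\cos^2r/r$, extended by zero, for which ${\cal B}=3W/25$. Take this profile with $K=0$, $\dot f=0$ and $\Theta=m_0t$. The terms dropped in (\ref{bind1}) have relative size $O(\xi^{-2}f_{\max}^{-2})+O(\xi f_{\max}^2)$. Both tend to zero if $f_{\max}^2=\xi^{-3/2}$ and $\xi\to\infty$.

For a Q-ball, $\sigma$ is controlled by the true energy density. The virial identity gives $\int(U-\frac12\omega^2f^2)<0$, so $\omega^2>m_0^2(1-z_{\max})$. The energy density is then at least $(1-z_{\max})\sigma$. For $\xi R^2\ll1$, which covers the amplitudes used in~\cite{WW}, gravity thus contributes more than eight times the flat-space binding energy. Such objects have to be treated as boson stars.

\section{Fragmentation of the condensate}\label{sec3}

We assume that the condensate dominates the energy density, so that $3H^2=\rho$. Any other component would raise $H$ and shorten the time available for growth.

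\subsection{General discussion of the instability}

We begin with a circular orbit in flat spacetime, $f={\rm const}$ and $\Theta=\omega t$. Eq.~(\ref{L}) gives
\be\label{omega}
\omega^2=\frac{\partial_fU}{f}=\mu^2(1-2z)+Km^2,\qquad
f\partial_f\omega^2=-4z\mu^2+2Km^2\,\frac{1-2z}{1-z}.
\ee
For perturbations proportional to $e^{st+i{\bf k}\cdot{\bf x}}$, the field equations become
\be
(s^2+k^2+M^2)\,\delta\chi=\frac{2\omega s}{\sqrt G}\,f\delta\Theta,\qquad
(s^2+k^2)\,f\delta\Theta=-\frac{2\omega s}{\sqrt G}\,\delta\chi ,
\ee
with $M^2=f\partial_f\omega^2/G$. The dispersion relation is
\be\label{disp}
\frac{4\omega^2}{G}s^2=(s^2+k^2)\left[-M^2-(s^2+k^2)\right].
\ee
Both roots $s^2$ are real. A positive root requires $M^2<0$, and one is then present for $0<k^2<-M^2$. The exact condition for instability is therefore
\be\label{crit}
2z(1-z)\mu^2>Km^2(1-2z).
\ee

The right side of (\ref{disp}) never exceeds $M^4/4$. For $K\geq0$ and $0<z<1/2$, eq.~(\ref{omega}) gives $-f\partial_f\omega^2\leq4z\mu^2$ and $\omega^2\geq\mu^2(1-2z)$. It also gives $3H^2=\frac12\omega^2f^2+U\geq\frac12\mu^2f^2(2-3z)$. Combining these,
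\be\label{rate}
\frac{s^2}{H^2}\leq\frac{6\xi z}{1+6\xi z}\,\frac{(1-z)^2}{(1-2z)(2-3z)} .
\ee
So $s<H$ whenever $z\leq1/4$, for every $\xi>0$. At the benchmark values of~\cite{WW}, $\xi=10$ and $R=10^{17}$~GeV, a circular orbit has $s<0.51H$. The factor $1+6\xi z$ is absent in the Palatini formulation, where no such obstruction arises.

The cases can be summarized as follows.
\begin{itemize}
\item $K<0$, circular orbit. At small $|z|$ the condition (\ref{crit}) reads $K<2\xi R^2$, and the usual instability survives.
\item $K\geq0$ and $\xi<0$, circular orbit. The self-interaction produces no instability.
\item $K\geq0$ and $\xi>0$, circular orbit. An unstable band can exist, but it is slower than the expansion. Gravity must be included, which we do in Sec~\ref{circ}.
\item $K\geq0$, non-circular orbit. The modulus oscillates and the $\xi^2$ term in $G$ becomes active. This case is treated in Secs~\ref{ell}--\ref{small}.
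\end{itemize}

\subsection{Circular condensates in the expanding universe}\label{circ}

Here circular means that the orbit shrinks adiabatically, with no radial oscillation excited. We work to leading order in $1/|\xi|$ at fixed $\xi f$, with $0\leq K\ll1$. Then $z=O(1/\xi)$, the background behaves as dust, and $3H^2=m^2f^2$. The relevant physical wavenumbers $\kappa=k/a$ are of order $m/\sqrt{|\xi|}$, so $H\ll\kappa\ll m$ and Newtonian gravity applies.

Let $\delta=2\delta f/f$ be the density contrast and $\Psi$ the Newtonian potential. Charge conservation, the radial equation and the Poisson equation give
\be
\dot\delta=-\frac{\kappa^2}{m}\delta\Theta,\qquad
\delta\dot\Theta=m\Psi+\frac{f\partial_f\omega^2+G\kappa^2}{4m}\,\delta,\qquad
\kappa^2\Psi=-\frac32H^2\delta .
\ee
Time derivatives of $\delta f$ in the radial equation are smaller by a factor $1/|\xi|$ and have been dropped. To this order $f\partial_f\omega^2=m^2(2K-4\xi f^2)$ and $G=1+6\xi^2f^2$. With $q=\xi\kappa^2/m^2$ we obtain
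\be\label{jeans}
\ddot\delta+2H\dot\delta=\left[\frac32H^2(1+2q-3q^2)-\frac{\kappa^4}{4m^2}-\frac K2\kappa^2\right]\delta .
\ee
Contact and density-gradient terms of this kind also appear in~\cite{ZL,CZ}. As in (\ref{third}), they raise the effective Newton constant by at most one third.

We now bound all solutions of (\ref{jeans}). Let a prime denote $d/d\ln a$, and write $(X)_+=\max(X,0)$. The equation becomes $\delta''+\frac12\delta'=(\frac32+b-w^2)\delta$, where
\be
b=\frac32(2q-3q^2)_+,\qquad w^2=\frac32(3q^2-2q)_++\frac{\kappa^4}{4m^2H^2}+\frac{K\kappa^2}{2H^2}.
\ee
Since $q\propto a^{-2}$ and $H^2\propto a^{-3}$, the first two terms of $w^2$ do not increase, and the third grows as $a$. Thus $(w^2)'\leq w^2$. The squared amplitude ${\cal A}^2=\delta'^2+(\frac32+w^2)\delta^2$ satisfies
\be
({\cal A}^2)'=2{\cal A}^2-3(\delta'-\delta)^2-\left[2w^2-(w^2)'\right]\delta^2+2b\,\delta\delta'
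\leq\left(2+\sqrt{2/3}\;b\right){\cal A}^2 .
\ee
Over the whole history of a mode, $\int b\,d\ln a\leq\frac34\int_0^{2/3}(2-3q)\,dq=\frac12$. It follows that
\be\label{dust}
\boxed{\;{\cal A}(a)\leq e^{1/\sqrt{24}}\,\frac a{a_0}\,{\cal A}(a_0)<1.23\,\frac a{a_0}\,{\cal A}(a_0)\;}
\ee
Dust has ${\cal A}\propto a$. The constant in (\ref{dust}) does not depend on $\xi$, $K$, the wavenumber or the initial field value. A seed ${\cal A}\sim10^{-5}$ therefore stays linear until the universe has expanded by about $10^5$, as in ordinary gravitational clustering.

\subsection{Instability of non-circular condensates}\label{ell}

We set $m=1$ and define $\varphi=\sqrt6|\xi|f$ and $u=\varphi^2$, so that $z=u/(6\xi)$. Up to an overall factor, (\ref{L}) becomes
\be\label{scaled}
{\cal L}=3\xi^2{\cal R}-\frac12(1+u)(\partial\varphi)^2-\frac12u(\partial\Theta)^2-\frac12u(1+K\ln u)+O(1/\xi).
\ee
In these units $H^2=\rho/(18\xi^2)$. As $|\xi|\to\infty$ gravity decouples and the sign of $\xi$ drops out. We study this limiting flat-space theory first, and restore all corrections in Sec~\ref{exp}.

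Write $X^i=(\varphi,\Theta)$ and let $\gamma_{ij}$ be the field space metric. The homogeneous motion is integrable. Near a non-circular orbit with charge density $n=u\dot\Theta>0$, we introduce the actions $I=(J,n)$, where $J$ is the radial action, and their angles $\vartheta_\alpha$. Define
\be
\nu_\alpha=\frac{\partial\rho}{\partial I_\alpha},\qquad
{\sf C}_{\alpha\beta}=\frac{\partial^2\rho}{\partial I_\alpha\partial I_\beta},\qquad
{\sf A}_{\alpha\beta}=\gamma_{ij}\frac{\partial X^i}{\partial\vartheta_\alpha}\frac{\partial X^j}{\partial\vartheta_\beta}.
\ee
By the $U(1)$ symmetry, ${\sf A}$ depends only on the radial angle, and so has the radial period $T$. It is positive definite except at the turning points. Its time average $\bar{\sf A}$ is therefore positive definite.

The long-wavelength analysis is a linear version of Whitham's modulation theory~\cite{Whitham}. Performing the canonical transformation at each point of space, we find the quadratic Hamiltonian of a Fourier mode,
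\be
\frac12\,\delta I\cdot{\sf C}\,\delta I+\frac{k^2}2\gamma_{ij}\delta X^i\delta X^j,\qquad
\delta X=\partial_\vartheta X\cdot\delta\vartheta+\partial_IX\cdot\delta I .
\ee
With $\delta I=kj$, Hamilton's equations read $\delta\dot\vartheta=k\,{\sf C}j+O(k^2)$ and $dj/dt=-k\,{\sf A}\,\delta\vartheta+O(k^2)$. All coefficients are smooth and $T$-periodic. The evolution matrix over one period is thus
\be
{\sf M}=1+kT\begin{pmatrix}0&{\sf C}\\-\bar{\sf A}&0\end{pmatrix}+O(k^2).
\ee
By continuity of the eigenvalues of $({\sf M}-1)/k$, the Floquet exponents are
\be\label{floq}
s=\pm k\sqrt{-\lambda_\alpha}+o(k),
\ee
where $\lambda_1,\lambda_2$ are the eigenvalues of $\bar{\sf A}{\sf C}$. They are real, and the eigenvectors ${\bf e}_\alpha$ can be chosen orthonormal with respect to $\bar{\sf A}^{-1}$. The mode $\alpha$ has $\delta I\propto{\bf e}_\alpha$ and carries the energy density perturbation $\delta\rho\propto\nu\cdot{\bf e}_\alpha$.

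Next we relate the $\lambda_\alpha$ to the pressure. The action $I_\alpha$ is the average of $\gamma_{ij}\dot X^i\partial X^j/\partial\vartheta_\alpha$ over $\vartheta_\alpha$, and $\dot X=\nu\cdot\partial_\vartheta X$. Averaging over the other angle as well gives $I=\bar{\sf A}\nu$. The mean pressure is
\be
p=\langle\gamma_{ij}\dot X^i\dot X^j\rangle-\rho=\nu\cdot I-\rho .
\ee
Adiabatic expansion rescales both actions, $dI=I\,dn/n$. Then $d\rho=(\nu\cdot I)\,dn/n$ and $dp=(I\cdot{\sf C}I)\,dn/n$. Expanding $I=\sum_\alpha(\nu\cdot{\bf e}_\alpha){\bf e}_\alpha$, we arrive at the sum rule
\be\label{sum}
\frac{dp}{d\rho}=\frac{I\cdot{\sf C}I}{\nu\cdot I}=\frac{\sum_\alpha\lambda_\alpha(\nu\cdot{\bf e}_\alpha)^2}{\sum_\alpha(\nu\cdot{\bf e}_\alpha)^2}.
\ee
If $dp/d\rho<0$, there is consequently a growing mode with $\delta\rho\neq0$ and $s\geq k\sqrt{-dp/d\rho}+o(k)$. This extends the sound speed criterion of~\cite{JK,Hertzberg} to orbits of any ellipticity, for any $U(1)$-invariant kinetic term and potential.

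It remains to find the sign of $dp/d\rho$. For $K=0$, energy conservation gives
\be
(1+u)\dot u^2=4\left[D^2-(u-\rho)^2\right],\qquad D^2=\rho^2-n^2 .
\ee
The orbit is non-circular exactly when $D>0$. Put $u=\rho+D\cos\psi$, so that $dt=\frac12\sqrt{1+u}\,d\psi$. With $\epsilon=D/(1+\rho)\in(0,1)$ and $h=1+\epsilon\cos\psi$, define
\be
Z(\epsilon)=\int_0^\pi\sqrt h\,d\psi,\qquad Y(\epsilon)=\int_0^\pi\cos\psi\,\sqrt h\,d\psi,\qquad P(\epsilon)=\frac{\epsilon Y}Z .
\ee
The pressure is $p=\rho-\langle u\rangle=-(1+\rho)P$.

Primes now denote $d/d\epsilon$. Pairing $\psi$ with $\pi-\psi$ shows that $Y>0$ and $Z'<0$. Integration by parts gives $Y=\frac\epsilon2\int_0^\pi h^{-1/2}\sin^2\psi\,d\psi$. Together with $\sqrt h=h/\sqrt h$, this yields
\be\label{YZ}
3Y-\epsilon Z=2(1-\epsilon^2)Z',\qquad Y=2Z'+2\epsilon Y' .
\ee
The first relation implies $0<P<\epsilon^2/3$. The two together give
\be\label{ricc}
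2\epsilon(1-\epsilon^2)P'=\epsilon^2-2\epsilon^2P-3P^2=\epsilon^2(1-\epsilon^2)+(\epsilon^2-3P)(\epsilon^2+P).
\ee
Hence $P'>\epsilon/2$. It follows that $P>\epsilon^2/4$ and $\epsilon P'>P$.

Along an adiabat $dn/n=d\rho/(\rho+p)$, so $D\,dD/d\rho=(\rho p+D^2)/(\rho+p)$. We insert this in $-dp/d\rho=P-\epsilon P'+P'\,dD/d\rho$ and then use (\ref{ricc}):
\begin{align}
-(\rho+p)\frac{dp}{d\rho}&=\rho P\left[1-P-\frac{1-\epsilon^2}{\epsilon}P'\right]+\epsilon P'+P(\epsilon P'-P)\nonumber\\
&=\frac{\rho P}2\left(1+\frac{3P^2}{\epsilon^2}\right)+\epsilon P'+P(\epsilon P'-P)\;>\;\frac{\epsilon^2(\rho+4)}8 .
\end{align}
Since $0<\rho+p<\rho$, we conclude that
\be\label{negative}
\boxed{\;-\frac{dp}{d\rho}>\frac{D^2(4+\rho)}{8\rho(1+\rho)^2}>0\;}
\ee
Every charged non-circular orbit is therefore unstable at $K=0$, whatever its amplitude.

Such an orbit stays away from $u=0$ and has simple turning points, so $dp/d\rho$ is continuous in $K$ at fixed $(\rho,n)$. It remains negative on an interval $0\leq K<K_*(\rho,n)$, where $K_*>0$ does not depend on $\xi$.

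\subsection{Including the expansion and the metric perturbations}\label{exp}

We now return to the full theory (\ref{L}) at finite $\xi$, in the rescaled variables. Fix a non-circular orbit $(\rho_0,n_0)$ with $n_0>0$, and fix $0\leq K<K_*$. By (\ref{floq}) and (\ref{sum}), we can choose a wavenumber $k_0$ for which the limiting matrix ${\sf M}$ has spectral radius $\Lambda>1$. We express ${\sf M}$ in the variables $(\delta X,\delta\dot X)$, starting at a maximum of $\varphi$. This periodic change of variables does not alter its eigenvalues.

In the spatially flat gauge, the linearized Einstein-scalar system reduces exactly to~\cite{SS}
\be\label{MS}
D_t^2\delta X^i+3HD_t\delta X^i+\frac{k^2}{a^2}\delta X^i+{\cal M}^i{}_j\delta X^j
=\frac1{6\xi^2a^3}D_t\!\left(\frac{a^3}H\dot X^i\dot X_j\right)\delta X^j .
\ee
Here $D_t$ is the covariant derivative in field space. The matrix ${\cal M}$ consists of the Hessian of the potential and the field space curvature term. Because $H=\sqrt{\rho/18}/|\xi|$ and $\dot H=O(H^2)$, the friction term and the right side are both $O(1/|\xi|)$. So are the corrections omitted in (\ref{scaled}).

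The background obeys $\dot\rho=-3H\gamma_{ij}\dot X^i\dot X^j$ and $\dot n=-3Hn$. During a time $\tau|\xi|$, with $\tau$ small, the quantities $\rho$, $n$ and $k/a$ thus change by $O(\tau)$. Let ${\sf M}_l$ be the exact evolution matrix of (\ref{MS}) between the $l$-th maximum of $\varphi$ and the next one, for the mode with $k/a=k_0$ initially. The maxima are non-degenerate, and solutions depend smoothly on the coefficients. Throughout this time we therefore have
\be\label{close}
\|{\sf M}_l-{\sf M}\|=O(\tau+1/|\xi|),
\ee
and each cycle lasts $T+O(\tau+1/|\xi|)$.

Split a perturbation vector as $V=V_1+V_2$. Here $V_1$ lies in the generalized eigenspaces of ${\sf M}$ with eigenvalues of modulus $\Lambda$, and $V_2$ lies in the remaining ones. For sufficiently small $\varepsilon>0$, with $\Lambda-2\varepsilon>1$, there are norms on the two subspaces such that
\be
|{\sf M}V_1|\geq(\Lambda-\varepsilon)|V_1|,\qquad|{\sf M}V_2|\leq(\Lambda-3\varepsilon)|V_2| .
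\ee
Set $|V|=\max(|V_1|,|V_2|)$. Choose $\tau$ small and $|\xi|$ large, so that (\ref{close}) is below $\varepsilon$ in this norm. If $|V_2|\leq|V_1|$, then
\be
|({\sf M}_lV)_1|\geq(\Lambda-2\varepsilon)|V_1|\geq|({\sf M}_lV)_2| .
\ee
The cone $|V_2|\leq|V_1|$ is thus preserved, and every vector in it grows by at least $\Lambda-2\varepsilon$ per cycle. For large $|\xi|$ the time $\tau|\xi|$ contains at least $\tau|\xi|/(2T)$ cycles. At the end of the last one,
\be\label{gain}
\boxed{\;|V|\geq e^{c|\xi|}\,|V_{\rm initial}|,\qquad c=\frac{\tau}{2T}\ln(\Lambda-2\varepsilon)>0\;}
\ee
This holds for both signs of $\xi$ and all sufficiently large $|\xi|$, with $c$ independent of $\xi$. The scale factor changes only by $1+O(\tau)$ meanwhile. Over the same interval, (\ref{dust}) allows a circular condensate only a bounded gain.

\subsection{Growth rate at small amplitude}\label{small}

The growth can be computed explicitly when $u\ll1$ and $K=O(u)$. We write
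\be
\varphi e^{i\Theta}=\sqrt{n_+}\,e^{i\vartheta_+}+\sqrt{n_-}\,e^{-i\vartheta_-},\qquad
n_\pm=\frac32\xi^2(R_1\pm R_2)^2 .
\ee
Here $R_1>R_2>0$ are the semi-axes of the orbit in the original field $R$, and $n_\pm$ are the densities of particles and antiparticles. Let $\eta=\sqrt{n_-/n_+}<1$.

To first order, the energy is shifted by the average of $-\frac12\varphi^2\dot\varphi^2+\frac K2u\ln u$ over the free motion $\vartheta_\pm=t+{\rm const}$. We have $\langle\varphi^2\dot\varphi^2\rangle=2n_+n_-$. The Fourier series of $\ln|1+\eta e^{i\psi}|^2$ gives $\langle u\ln u\rangle=(n_++n_-)\ln n_++2n_-$. Thus
\be\label{rho2}
\rho=n_++n_--n_+n_-+\frac K2\left[(n_++n_-)\ln n_++2n_-\right].
\ee
The attraction $-n_+n_-$ acts only between particles and antiparticles. It is the $\xi^2$ graviton exchange in the annihilation channel, familiar from Higgs inflation~\cite{Hertzberg2}. This explains why it is absent on a circular orbit.

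Eqs.~(\ref{sum}) and (\ref{rho2}) give $dp/d\rho=K/2-2n_+n_-/(n_++n_-)$. At $K=0$ this saturates (\ref{negative}) to leading order. It also determines
\be
K_*\simeq3\xi^2\,\frac{(R_1^2-R_2^2)^2}{R_1^2+R_2^2}.
\ee
For ellipticity of order one, this exceeds the circular threshold $2\xi R^2$ by a factor of order $|\xi|$.

In the variables $n_\pm$ we have $\bar{\sf A}={\rm diag}(n_+,n_-)$ and
\be
{\sf C}_{++}=\frac{K(1-\eta^2)}{2n_+},\qquad{\sf C}_{+-}=\frac K{2n_+}-1,\qquad{\sf C}_{--}=0 .
\ee
For $k^2=O(u)$, the gradient energy adds the free term $k^2/(4n_\pm)$ to ${\sf C}_{\pm\pm}$. The unstable branch is then
\be\label{Gamma}
s^2=\Gamma k^2-\frac{k^4}4,\qquad
\Gamma=\sqrt{\frac{K^2(1-\eta^2)^2}{16}+\eta^2\left(n_+-\frac K2\right)^2}-\frac{K(1-\eta^2)}4 .
\ee
The maximal rate is $s=\Gamma$, reached at $k^2=2\Gamma$. For $\eta\to0$ and $K<0$ we recover the standard value $|K|/2$.

For $K<2n_+$, particles and antiparticles clump together. This range contains $K<K_*$, which is only a sufficient condition. For $K>2n_+$ they separate, which is the elliptical analogue of the isocurvature instability in~\cite{Hertzberg}. At $K=0$ the growing mode has
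\be\label{contrast}
\frac{\delta\rho}\rho=\frac{\eta(1+\eta)}{1+\eta^2}\,\frac{\delta n_-}{n_-} .
\ee
The total density contrast thus reaches order one within the linear stage only if $\eta$ is of order one.

Finally, we evaluate the total amplification $e^N$ at $K=0$ in the WKB approximation, which requires $\Gamma_0\gg H_0$. With $a_0=1$, we have $\Gamma=\Gamma_0a^{-3}$ and $H=H_0a^{-3/2}$. Restoring $m$,
\be
\Gamma_0=\frac32m\xi^2(R_1^2-R_2^2),\qquad H_0=m\sqrt{(R_1^2+R_2^2)/6}\,.
\ee
The comoving mode $k^2=4m\Gamma_0\zeta^2$, with $0<\zeta<1$, grows until $a=\zeta^{-2}$. Changing the integration variable to $x=a^{-1/2}$ gives
\be
N=\int s\,dt=\frac{4\Gamma_0\zeta}{H_0}\int_\zeta^1\sqrt{x^2-\zeta^2}\,dx
=\frac{2\Gamma_0}{H_0}\,\zeta\left[\sqrt{1-\zeta^2}-\zeta^2\,{\rm arccosh}\frac1\zeta\right].
\ee
The maximum lies at $\sqrt{1-\zeta^2}=3\zeta^2\,{\rm arccosh}(1/\zeta)$, that is, at $\zeta\simeq0.457$. Up to logarithmic corrections from the prefactor,
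\be\label{N}
N_{\max}\simeq0.54\,\frac{\Gamma_0}{H_0}\simeq2.0\,\xi^2\,\frac{R_1^2-R_2^2}{\sqrt{R_1^2+R_2^2}} .
\ee
Seeds of size $10^{-5}$ become nonlinear when $N_{\max}\gtrsim11.5$. For example, $\xi=\pm100$, $R_1=10^{-3}$ and $R_2=R_1/2$ give $u\leq0.06$ and $N_{\max}\simeq13$. The coefficient in (\ref{contrast}) is then $0.4$.

We should note the limits of this analysis. It covers the linear stage and does not determine the final state of the lumps or their GW spectrum. For $\xi<0$, eq.~(\ref{bind0}) shows that the lumps cannot be bound flat-space Q-balls. The benchmark of~\cite{WW} has $u\simeq1$ and $\xi=10$. The exact results (\ref{sharp}) and (\ref{rate}) apply there, but (\ref{N}) does not, and we have not determined how large $|\xi|$ must be in (\ref{gain}). A simulation of that point should use the kinetic term in (\ref{L}), include the metric perturbations, and specify the ellipticity of the initial orbit.

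\section{Conclusions}\label{sec4}

We have determined analytically how a non-minimal gravitational coupling acts on an AD condensate with $K\geq0$. For $\xi>0$ it supports Q-ball solutions, but their binding energy is less than $3/25$ of the Newtonian energy of their rest mass. At large $|\xi|$ it enhances the growth of perturbations on a circular orbit by at most 23\% over dust. On every charged non-circular orbit with $K<K_*$, it produces an amplification that is exponential in $|\xi|$, for either sign of $\xi$ and with the metric perturbations included. Rapid fragmentation therefore depends on the antiparticle content of the condensate, which is set by the CP-violating phase in the AD mechanism. At small amplitude and $K=0$, its onset is given by eq.~(\ref{N}).

\end{document}
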